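\documentclass[a4paper,12pt]{amsart}

\title{A short proof of Gardam's counterexample to the unit conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem{qn}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[2]{\langle \, #1 \mid #2 \, \rangle}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
    Gardam refuted the unit conjecture with a $21$-term unit in the group ring over $\F_2$ of the Hantzsche--Wendt group.
    We show that a translate of his element has the form $z^{-1} + \omega\mu$, where $z$ is a group element, $\mu$ has four terms and $\omega$ has eight.
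    Its inverse is $z + \omega\mu$.
    The verification takes one line, given two short identities that come straight from the defining relations.
\end{abstract}

\maketitle

\section{Introduction}

For a field $K$ and a group $G$, the elements $kg$ with $k \in K^\times$ and $g \in G$ are called the trivial units of $K[G]$.
The unit conjecture asserted that there are no others when $G$ is torsion-free.
The purpose of this paper is to give a simple proof of the theorem that refuted it.

\begin{thm}[Gardam \cite{Gardam21}]
    \label{thm:unit}
    The group $P = \gp{a, b}{b^{-1} a^2 b = a^{-2}, \, a^{-1} b^2 a = b^{-2}}$ is torsion-free.
    With $x = a^2$, $y = b^2$, $z = (ab)^2$ and
    \begin{align*}
        p &= (1 + x) (1 + y) (1 + z^{-1}), \\
        q &= x^{-1} y^{-1}  + x + y^{-1} z + z, \\
        r &= 1 + x + y^{-1} z + xyz, \\
        s &= 1 + (x + x^{-1} + y + y^{-1}) z^{-1},
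    \end{align*}
    the element $\alpha = p + qa + rb + sab$ of $\F_2[P]$ is a non-trivial unit.
\end{thm}

The conjecture goes back to Higman's thesis \cite{Higman40} and was popularized by Kaplansky \cite{Kaplansky70}.
The element $\alpha$ was found by a computer search, and our proof rests on a closed formula for it.
Put
\[
    \mu = a + a^{-1} + b + b^{-1}, \qquad \omega = 1 + z + ab + a^{-1} b^{-1} + \mu.
\]
We will show that in $\F_2[P]$
\[
    (z^{-1} + \omega\mu)^{-1} = z + \omega\mu
    \qquad \text{and} \qquad
    \alpha = a \, (z^{-1} + \omega\mu) \, zb.
\]
The two identities behind the first equation hold over $\Z$, so a few more lines recover Murray's extension to other primes.

\begin{cor}[Murray \cite{Murray21}]
    \label{cor:primes}
    For every prime $d$, the ring $\F_d[P]$ has non-trivial units.
\end{cor}

Section~\ref{section:background} reviews the earlier proofs and what we take from them.
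Section~\ref{section:counterexample} fixes notation, establishes the two identities and deduces Theorem~\ref{thm:unit} and Corollary~\ref{cor:primes}.
Section~\ref{section:discussion} explains the formula as a conjugation.

\begin{rmk}
    Section~\ref{section:counterexample} can be read on its own.
    It quotes no results and needs no machine computation.
\end{rmk}

\section{Background}
\label{section:background}

The group $P$ is the fundamental group of the flat Hantzsche--Wendt $3$-manifold.
It became the natural test case once Promislow \cite{Promislow88} showed that it lacks the unique product property, which would have forced all units to be trivial.

Gardam's proof \cite{Gardam21} works in coordinates over $\F_2[x^{\pm 1}, y^{\pm 1}, z^{\pm 1}]$.
He derives the multiplication law from a cocycle and proposes an inverse.
A symmetry of $p, q, r, s$, expressed by adjoining square roots of $x$ and $y$, disposes of two of the four coordinates of the product.
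The other two are checked by expanding polynomials in three variables, and the absence of zero divisors makes the inverse two-sided.
Murray \cite{Murray21} solved the same coordinate equations in every positive characteristic; the factor $(1-z)^{d-2}$ in our proof of Corollary~\ref{cor:primes} is his.

Bartholdi \cite{Bartholdi23} recognized that suitable translates of these units are twisted unitary and are fixed by an automorphism of order two, their invertibility still being a direct calculation.
We too translate the unit and exploit such an automorphism.
Ours is the square of $a \mapsto b$, $b \mapsto a^{-1}$.
Automorphisms of both shapes occur in \cite{Gardam23}, which gives computer-verified units in $\C[P]$ and, over $\F_2$, for a second group.

The work closest in spirit to ours concerns $\Z[P]$.
O'Neill and Astra \cite{ONeillAstra26} found non-trivial integral units, and Bartholdi and Mikhailov \cite{BartholdiMikhailov26} gave a short construction of a twisted unitary one.
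(We rely on the latter paper for our knowledge of the former.)
The idea of obtaining a unit as a commutator in which central denominators cancel is due to these authors.
The result of \cite{BartholdiMikhailov26} covers every coefficient ring, but it concerns a different unit, with $1087$ terms, which is built in several stages and needs a separate argument for non-triviality.
What we add is that Gardam's original element is already such a commutator, of $\omega$ with a group element, and that it can be inverted without any denominators.

\section{The counterexample}
\label{section:counterexample}

\subsection{Setup}

The relations of $P$ say that each generator conjugates the square of the other to its inverse.
Equivalently,
\begin{equation}
    \label{eq:relations}
    aba = a^{-1} b a^{-1}, \qquad bab = b^{-1} a b^{-1}.
\end{equation}
These equations and their inverses give
\[
    z = (ab)^2 = (a^{-1} b)^2 = (a b^{-1})^2 = (a^{-1} b^{-1})^2.
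\]
In particular $(ba)^2 = z^{-1}$, so conjugation by either $a$ or $b$ inverts $z$.

We recall the standard proof that $P$ is torsion-free.
By the above, $H = \gen{x, y, z}$ is abelian and normal, and its four cosets are represented by $1, a, b, ab$.
The group $P$ acts on $\R^3$ by
\[
    a(t_1, t_2, t_3) = (t_1 + 1, -t_2, -t_3), \qquad b(t_1, t_2, t_3) = (-t_1, t_2 + 1, 1 - t_3),
\]
with $x, y, z$ acting as independent translations, so $H \cong \Z^3$.
For $h = x^i y^j z^k$, the squares of $ha$, $hb$ and $hab$ are $x^{2i+1}$, $y^{2j+1}$ and $z^{2k+1}$.
Hence $P$ is torsion-free.
We also see that the $21$ terms of $\alpha$ are distinct, so it only remains to prove that $\alpha$ is invertible.

The assignment $a \mapsto b$, $b \mapsto a^{-1}$ respects the relations and defines an automorphism of order four.
We denote it, and its linear extension to group rings, by a bar; thus $\bar z = (ba^{-1})^2 = z^{-1}$.
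Its square $g \mapsto g'$ inverts each letter of a word, keeping the letters in order, and fixes $z$.
For $g \in P$ write
\[
    [g] = g + g' \in \Z[P].
\]
For example, $[ab] = ab + a^{-1} b^{-1}$.
We will constantly use the evident rules
\[
    [g'] = [g], \qquad z[g] = [zg], \qquad [g][h] = [gh] + [gh'].
\]
Since $ab = z b^{-1} a^{-1}$ and $ab^{-1} = z b a^{-1}$, we have
\begin{equation}
    \label{eq:swap}
    [ab] = z [ba], \qquad [ab^{-1}] = z [ba^{-1}].
\end{equation}

\subsection{Two identities}

Let
\[
    \mu = [a] + [b], \qquad \lambda = 1 + z + [ab], \qquad \text{so that} \qquad \bar\lambda = 1 + z^{-1} + [ba^{-1}].
\]
The bar fixes $\mu$ and interchanges $\lambda$ and $\bar\lambda$.
As $a$ and $b$ invert $z$, the element $z$ commutes with $\lambda$ and $\bar\lambda$, while $\mu z = z^{-1} \mu$.

\begin{lem}
    \label{lem:identities}
    In $\Z[P]$ we have $\lambda \mu = \mu \bar\lambda$ and $\lambda \bar\lambda = \mu^2 + z - 2 + z^{-1}$.
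\end{lem}

\begin{proof}
    For the first identity, $(1 + z) \mu = \mu (1 + z^{-1})$, so it suffices to compare
    \begin{align}
        [ab] \, \mu &= [aba] + [aba^{-1}] + [ab^2] + [a], \label{eq:product} \\
        \mu \, [ba^{-1}] &= [ab^{-1}a] + [aba^{-1}] + [b^2 a^{-1}] + [a]. \notag
    \end{align}
    These agree term by term, because the relations give $aba = (ab^{-1}a)'$ and $ab^2 = (b^2 a^{-1})'$.

    For the second, note that $[ab][ba^{-1}] = [ab^2a^{-1}] + [a^2] = [b^2] + [a^2]$.
    Together with \eqref{eq:swap} this yields
    \begin{align*}
        \lambda \bar\lambda
        &= (1 + z)(1 + z^{-1}) + (1 + z^{-1}) [ab] + (1 + z) [ba^{-1}] + [ab][ba^{-1}] \\
        &= z + 2 + z^{-1} + \bigl( [ab] + [ba] + [ba^{-1}] + [ab^{-1}] + [a^2] + [b^2] \bigr).
    \end{align*}
    The sum in parentheses lists each of the twelve reduced words of length two once, so it equals $\mu^2 - 4$.
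\end{proof}

\subsection{Proofs of Theorem~\ref{thm:unit} and Corollary~\ref{cor:primes}}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
    We work in $\F_2[P]$, with $\omega = \lambda + \mu$ and $\delta = z + z^{-1}$.
    For $\zeta \in \{z, z^{-1}\}$ we have
    \begin{equation}
        \label{eq:omega}
        \omega \bar\omega = \delta, \qquad \mu \omega = \bar\omega \mu, \qquad \zeta \omega + \omega \zeta = \delta \mu.
    \end{equation}
    Indeed, the first equation follows on expanding and using Lemma~\ref{lem:identities}, the second on applying the bar to $\lambda\mu = \mu\bar\lambda$, and the third from $\lambda \zeta = \zeta \lambda$ and $\mu \zeta = \zeta^{-1} \mu$.
    Therefore
    \[
        (\zeta + \omega\mu)(\zeta^{-1} + \omega\mu)
        = 1 + (\zeta \omega + \omega \zeta) \mu + \omega \bar\omega \mu^2
        = 1 + \delta \mu^2 + \delta \mu^2 = 1.
    \]
    Taking both values of $\zeta$ shows that $z^{-1} + \omega\mu$ is a two-sided unit, and hence so is
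    \[
        u = (z^{-1} + \omega\mu) z = 1 + z \mu^2 + z^{-1} \lambda \mu.
    \]

    To finish, we check that $aub = \alpha$.
    By \eqref{eq:swap} we have $z[b][a] = [a][b]$, and in \eqref{eq:product} we have $[aba] = z[b]$ and $[aba^{-1}] = z[ba^2]$.
    Thus, modulo $2$,
    \[
        z\mu^2 = z[a^2] + z[b^2] + (1 + z)[a][b], \qquad
        z^{-1} \lambda \mu = [ba^2] + z^{-1}[b] + [a] + z^{-1} [ab^2].
    \]
    Sort the terms of $u$ by their coset of $H$.
    Since $a$ commutes with $x$ and inverts $y$ and $z$, the four parts contribute
    \begin{alignat*}{3}
        &a \, (1 + z)[a][b] \, b &&= (1 + z^{-1})(x + 1)(y + 1) &&= p, \\
        &a \, \bigl( [ba^2] + z^{-1} [b] \bigr) \, b &&= a \, \bigl( x^{-1} y + x + z^{-1} (y + 1) \bigr) &&= qa, \\
        &a \, \bigl( [a] + z^{-1} [ab^2] \bigr) \, b &&= \bigl( x + 1 + z (xy + y^{-1}) \bigr) \, b &&= rb, \\
        &a \, \bigl( 1 + z[a^2] + z[b^2] \bigr) \, b &&= \bigl( 1 + z^{-1} (x + x^{-1} + y + y^{-1}) \bigr) \, ab &&= sab.
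    \end{alignat*}
    Their sum is $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
    In $\F_d[P]$ let $f = z (1 - z)^{d-2}$, $\xi = \lambda + \mu$ and $\eta = f (\bar\lambda - \mu)$.
    Applying the bar to Lemma~\ref{lem:identities} gives $(\bar\lambda - \mu)(\lambda + \mu) = z^{-1} (1 - z)^2$, so
    \[
        1 - \eta \xi = 1 - (1 - z)^d = z^d.
    \]
    As in Jacobson's lemma, it follows that $1 - \xi \eta$ is a unit, with inverse $1 + \xi z^{-d} \eta$.
    Using $\mu f = \bar f \mu$ and Lemma~\ref{lem:identities}, we find
    \[
        1 - \xi \eta = z^d - (f - \bar f)(\mu^2 - \lambda\mu).
    \]
    The part of this supported on $H$ is $z^d - (f - \bar f)(4 + x + x^{-1} + y + y^{-1})$.
    It has more than one term because $f \neq \bar f$.
\end{proof}

\section{Discussion}
\label{section:discussion}

The equations \eqref{eq:omega} also explain why the unit exists.
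The element $\delta$ is central in $\F_2[P]$ and is not a zero divisor.
Once it is inverted, $\omega$ becomes a unit with inverse $\delta^{-1} \bar\omega$.
From $\zeta \bar\omega + \bar\omega \zeta = \delta\mu$ we then get
\[
    \omega z^{\pm 1} \omega^{-1} = z^{\pm 1} + \omega\mu,
    \qquad \text{and so} \qquad
    a^{-1} \alpha b^{-1} = \omega z^{-1} \omega^{-1} z.
\]
Up to translation, Gardam's unit is thus a trivial unit conjugated by $\omega$.
The denominator cancels because $z \equiv z^{-1}$ modulo $\delta$, which makes $z$ central modulo $\delta$.
In characteristic $d$ the same role is played by $z^d$, which is congruent to $1$ modulo $(1-z)^2$.
No non-trivial power of $z$ has this property in characteristic zero.

Bartholdi, Beloshapka and Mikhailov \cite{BBM26} exhibited a $43$-term unit $v \in \F_2[P]$ with $v + g = v^{-1} + g^{-1}$ for a group element $g$.
Our formula shows that the $21$-term translate $v = z^{-1} + \omega\mu$ of Gardam's unit has this property too, with $g = z^{-1}$.

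We end by asking how far this description extends.

\begin{qn}
    Is the group of units of $\F_2[P]$ generated by units that become conjugate to elements of $P$ after inverting the non-zero central elements of $\F_2[P]$?
\end{qn}

\begin{qn}
    Does the $29$-term unit that \cite{Gardam23} gives for Soelberg's virtually nilpotent group have a similar closed formula?
\end{qn}

\end{document}
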